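\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\Fr}{\operatorname{Fr}}

\title[Annuli and 3-decompositions]{Essential annuli in the exteriors of 3-decomposable handlebody-knots of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K12, 57K32; Secondary 57M15}
\keywords{handlebody-knots, essential annuli, 3-decomposition, hyperbolicity}

\begin{document}

\begin{abstract}
We count the essential annuli in the exterior of an irreducible $3$-decomposable handlebody-knot of arbitrary genus, whether or not the exterior contains essential tori. The count is expressed through the two tangles of the decomposition, and it yields a necessary and sufficient condition for hyperbolicity. In genus two we make the count explicit and find that the possible numbers of essential annuli are exactly $0,1,2,3,4,5,9$ and $\infty$. This extends, and in two cases corrects, the classification by Ozawa and Wang in the atoroidal genus two case.
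\end{abstract}

\maketitle

\section{Introduction}

Cutting a knot along a $2$-sphere reduces questions about the knot to questions about simpler pieces. Spheres meeting it twice lead to Schubert's prime factorization \cite{Sch}, and spheres meeting it four times to Conway's tangles \cite{Con}. Factorization theorems for spatial graphs are due to Suzuki \cite{Suz} and Motohashi \cite{Mot}, and decomposing spheres of handlebody-knots are studied by Ishii-Kishimoto-Ozawa \cite{IKO}.

A \emph{handlebody-knot} is a handlebody $V\subset S^3$; here its genus is at least two. A \emph{$3$-decomposing sphere} is a sphere $S$ meeting $V$ in three essential disks such that the pair of pants $P=S\cap E(V)$ is essential in the exterior $E(V)$. It splits $(S^3,V)$ into two \emph{tangles}. We call $V$ \emph{irreducible} if $E(V)$ has no essential disk, \emph{atoroidal} if $E(V)$ has no essential torus, and \emph{hyperbolic} if $E(V)$ has a hyperbolic metric with totally geodesic boundary. By Thurston \cite{Thu}, an irreducible atoroidal $V$ is hyperbolic exactly when the number $n(V)$ of isotopy classes of essential annuli in $E(V)$ is zero.

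Essential annuli in genus two handlebody-knot exteriors are sorted into types by Koda-Ozawa \cite{KO}, and their configurations in the atoroidal case are described in Wang \cite{Wan} and Koda-Ozawa-Wang \cite{KOW}. Ozawa-Wang \cite[Theorems 6.1--6.3]{OW} compute $n(V)$ for a $3$-decomposable $V$ that is \emph{atoroidal and of genus two}, by listing the \emph{good rectangles} and \emph{good annuli} in the tangle exteriors. In higher genus, the closest result is that of Bellettini-Paolini-Wang \cite[Theorem 1.2]{BPW}: if the three disks are parallel, then the presence of an essential annulus forces an essential disk or annulus disjoint from $P$.

The present paper removes both hypotheses of \cite{OW}. Two difficulties arise. A tangle of higher genus may contain infinitely many good rectangles, so they cannot be listed. Also, an essential annulus may meet $P$ in circles that no isotopy removes. We deal with the first by showing that good rectangles never cross in $P$. Consequently they are all vertical in one $I$-bundle, the \emph{window} of the tangle, which meets $P$ in at most three bands. We deal with the second by grouping the curves of $\partial V-\partial P$ into \emph{classes}, joined by good annuli, and counting the annuli of one class at a time.

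\subsection*{Main results}
Put
\begin{equation}\label{eq:f}
f(k,0)=\binom k2,\qquad f(k,1)=k^2,\qquad f(k,2)=\infty .
\end{equation}
The first main result, Theorem \ref{teo:main}, states that every irreducible $3$-decomposable handlebody-knot satisfies
\[
n(V)=\kappa+\sum_{\cC}f(k_\cC,h_\cC).
\]
Here $\kappa$ counts certain curves in the surface glued from the bases of the two windows, $k_\cC$ is the number of curves in the class $\cC$, and $h_\cC$ records the knot exteriors and solid tori attached to them. All of these are read off from the tangles. We deduce the following in every genus.
\begin{itemize}
\item The number $\kappa$ of annuli whose boundary cannot be moved off $\partial P$ is at most six or is infinite (Corollary \ref{cor:six}).
\item $V$ is hyperbolic if and only if both tangles are simple and at most one arc of $P$ is a side of good rectangles in both tangles. If both tangles are simple, then $n(V)\in\{0,1,3,4,\infty\}$ (Corollary \ref{cor:hyp}).
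\end{itemize}
All the values listed occur (Corollary \ref{cor:sharp}). Irreducibility is not assumed in the hyperbolicity criterion, and it is automatic in genus two. We do not count annuli for reducible handlebody-knots.

The second main result, Theorem \ref{teo:two}, evaluates the formula for \emph{all} $3$-decomposable handlebody-knots of genus two. The set of values of $n(V)$ is then exactly
\[
\{0,1,2,3,4,5,9,\infty\}.
\]
For atoroidal $V$ we recover the counts in \cite{OW}, with two corrections; see Remark \ref{rem:compare}.

Good rectangles, good annuli, and $\tau$- and $\rho$-tangles are taken from \cite{OW}, whose classification theorems we do not use. The window is a relative form of the characteristic $I$-bundle of Jaco-Shalen \cite{JS} and Johannson \cite{Joh}; we construct it directly. Our companions adapt the companion annuli of Valdez-S\'anchez \cite{Val}. The examples use Wang's looping \cite{Wan,Wan2} and a theorem of Myers \cite{Mye}.

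\subsection*{Convention}
Everything is piecewise linear. We write $N(\cdot)$, $E(\cdot)$, $\Fr$ and $|\cdot|$ for a regular neighborhood, the exterior, the frontier and the number of components. Surfaces in $3$-manifolds are proper, curves are simple, and intersections are transverse. A curve in a surface is \emph{essential} if it bounds no disk. The horizontal boundary of an $I$-bundle $W$ is $\partial_hW$, and a union of fibers is \emph{vertical}.

\section{Preliminaries}

\subsection{Tangle exteriors}
Let $S$ be a $3$-decomposing sphere of $V$, bounding the balls $B_1,B_2$. Put $M=E(V)$, $X_i=M\cap B_i$ and $F_i=X_i\cap\partial V$. We omit the index when only one tangle is involved. Both $M$ and $X$ are irreducible, and no component of $F$ is a disk.

Let $a,b,c$ be the components of $\partial P$. Up to isotopy $P$ has six essential arcs, which we name by their ends: $ab,bc,ca,aa,bb,cc$. The last three are called \emph{loops}. Up to permuting the letters, the only intersections between them are that $cc$ meets $ab$ once and $aa$ twice. A system of disjoint essential arcs is determined by its numbers of ends on $a,b,c$.

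A \emph{corner} of a disk $D\subset X$ is a point of $\partial D\cap\partial P$. The corners divide $\partial D$ into \emph{$P$-sides} and \emph{$F$-sides}. A \emph{good rectangle} is a disk with four corners whose sides are essential arcs in $P$ and $F$. A \emph{good annulus} is an incompressible annulus in $X$ with boundary in $F$ that has no $\partial$-compressing disk disjoint from $P$.

In genus two, the three disks are dual to a spine $\Gamma$ of $V$, and each $G=\Gamma\cap B_i$ is of one of two kinds \cite{OW}. A \emph{$\tau$-tangle} is a cone on three points, and then $F$ is a pair of pants. A \emph{$\rho$-tangle} consists of an arc $t_1$ and a component $t_\rho$ formed by a knot $K$ and an edge joining $K$ to $S$. Then $F$ consists of an annulus $A_1$ and a once-punctured torus $T$.

\begin{lemma}\label{lm:basic}
$V$ is irreducible if and only if $F_1,F_2$ are incompressible, and this always holds in genus two. If $V$ is irreducible, then:
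\begin{enumerate}
\item the boundary of a disk in $X$ with at most two corners bounds a disk in $\partial X$ that meets $\partial P$ in at most one arc;
\item an incompressible annulus in $X$ with boundary in $F$ is either parallel into $F$ or good, and a good annulus is essential in $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $P$ is essential, a compressing disk of $\partial V$ can be replaced by one disjoint from $P$. Conversely, a curve essential in $F$ is essential in $\partial V$. In genus two, a compression of $F$ would give a disk in $X$ bounded by $a$, $b$ or $c$.

For (i), the case without corners is the incompressibility of $P$ and $F$. If there are two corners, the $P$-side is inessential, and we slide it into $F$. For (ii), a $\partial$-compression disjoint from $P$ yields a disk with boundary in $F$, and hence a parallelism into $F$. If a good annulus were parallel into $\partial V$, the solid torus of parallelism would contain $P$, whose non-abelian fundamental group injects into $\pi_1(M)$.
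\end{proof}

From now on $V$ is irreducible unless we say otherwise. We use two standard facts. The first follows from the loop theorem and the second from \cite[Proposition 5.4]{Wal}, both applied to the double of $M$.
\begin{itemize}
\item[(E)] An essential arc in $P$ or in an essential annulus is not homotopic into $\partial V$ relative to its ends.
\item[(P)] Disjoint isotopic essential annuli in $M$ are parallel.
\end{itemize}

\subsection{Minimal position}
\begin{lemma}\label{lm:minimal}
Let $R$ and $R'$ each be a disjoint union of good rectangles and good annuli in $X$. Isotope them, preserving $P$, to minimize $(|\partial R\cap\partial R'|,|R\cap R'|)$ lexicographically. Then each component of $R\cap R'$ is, in both surfaces, a core or a spanning arc of an annulus, or an arc joining opposite sides of a rectangle. Moreover, $\partial R$ and $\partial R'$ meet minimally in $P$ and in $F$.
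\end{lemma}
\begin{proof}
Circles that bound disks are removed as usual. Call an arc \emph{trivial} if it cuts off a disk with at most one corner, and let $d\subset R$ be an outermost such disk. Suppose its arc is not trivial in $R'$. Then $d$ has no corner, and it either $\partial$-compresses a good annulus away from $P$, or cuts a good rectangle into two disks that violate Lemma \ref{lm:basic}(i). So the arc cuts off a disk $d'\subset R'$ with as many corners as $d$. By Lemma \ref{lm:basic}(i), $d\cup d'$ cuts off a ball, and an isotopy across it lowers the complexity. Thus there are no trivial arcs.

A bigon between $\partial R$ and $\partial R'$ in $P$ or $F$ would also lower the complexity. If they formed a triangle with $\partial P$, then sliding its vertex across $\partial P$ would keep the complexity and create a trivial arc. The bigon criterion gives the last assertion.
\end{proof}

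Call an essential annulus $A\subset M$ \emph{crossing} if $\partial A$ cannot be isotoped off $\partial P$.

\begin{lemma}\label{lm:dichotomy}
A crossing annulus can be isotoped so that $P$ cuts it into good rectangles. Conversely, an annulus cut by $P$ into good rectangles is essential, and neither of its boundary circles can be isotoped off $\partial P$. Any other essential annulus can be isotoped to meet $P$ only in cores parallel to components of $\partial P$.
\end{lemma}
\begin{proof}
Minimize $(|\partial A\cap\partial P|,|A\cap P|)$. Every component of $A\cap P$ is then essential in both surfaces, and $\partial A$ has no bigon with $\partial P$. This gives the first and third assertions. If $A$ is a union of good rectangles, then $\partial A$ has no bigon with $\partial P$, so its components are essential and cannot be moved off $\partial P$. Thus $A$ is incompressible, and it is not $\partial$-parallel by (E).
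\end{proof}

\subsection{Companions}
Let $Y\subset M$ be a submanifold bounded by a torus, and $x\subset\partial Y$ a curve that is not null-homotopic in $M$. We call $Y$ \emph{trivial} (with respect to $x$) if $x$ generates $\pi_1(Y)$, that is, if $Y$ is a solid torus with longitude $x$. An annulus in $Y$ whose boundary is parallel to $x$ cuts $Y$ into two pieces bounded by tori, since $S^3$ contains no Klein bottle and no non-separating torus. By van Kampen's theorem, $Y$ is trivial if and only if both pieces are.

A \emph{companion} of an essential curve $x\subset\partial V$ is a non-trivial $Y$ that meets $\partial V$ in one annulus with core $x$, called its \emph{foot}. Its frontier is an essential annulus. The companions of the meridian of an edge of a spine are the exteriors of the local knots on that edge.

\begin{lemma}\label{lm:noknot}
If a good rectangle $R\subset X$ has a corner on $x\in\{a,b,c\}$, then no curve parallel to $x$ in $F$ has a companion in $X$.
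\end{lemma}
\begin{proof}
Let $Y$ be such a companion, and put $R$ and $\Fr Y$ in minimal position. An essential $F$-side ending on $x$ must cross the foot. So $R\cap Y$ contains a square with two sides spanning the foot and two spanning $\Fr Y$. Its boundary crosses the core of the foot twice in the same direction. Hence $Y$ is a solid torus around which $x$ winds twice. As $x$ bounds a disk in $V$, we obtain a punctured $\mathbb RP^3$ in $S^3$, which is absurd.
\end{proof}

\section{Rectangles in $3$-tangle exteriors}\label{sec:windows}

In this section the genus is arbitrary. Let $\cA(X)$ be the set of isotopy classes of arcs in $P$ that are sides of good rectangles in $X$.

\begin{lemma}\label{lm:disjoint}
The members of $\cA(X)$ are pairwise disjoint. In particular, there are at most three.
\end{lemma}
\begin{proof}
Let $R,R'$ be good rectangles in minimal position, with $P$-sides $\alpha,\beta$ and $\alpha',\beta'$, and suppose they meet in $P$. Every arc of $R\cap R'$ then joins $\alpha$ to $\beta$ and $\alpha'$ to $\beta'$. Hence
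\[
|\alpha\cap\alpha'|=|\beta\cap\beta'|,\qquad |\alpha\cap\beta'|=|\beta\cap\alpha'|.
\]
After relabeling, $\alpha=cc$ and $\alpha'$ is $aa$ or $ab$.

\emph{Case 1: $\alpha'=aa$.} The arcs $\beta,\beta'$ meet twice, so they are loops, and thus $\beta=cc$ and $\beta'=aa$. After exchanging the names $\alpha',\beta'$ if necessary, both $\alpha$ and $\beta$ meet $R'$ in the order $\alpha',\beta',\beta',\alpha'$. The four parallel arcs of $R\cap R'$ in $R$ match these two sequences. So the first arc has both ends on $\alpha'$, a contradiction.

\emph{Case 2: $\alpha'=ab$.} Exactly one of $\beta,\beta'$ is a loop. If it is $\beta'$, then $\beta'$ is $aa$ or $bb$ and meets $\alpha$ twice, whereas $\beta$ misses $\alpha'$. This is impossible, so $\beta=cc$ and $\beta'=ab$. The four sides now enclose a square in $P$, and $R\cap R'$ consists of two arcs joining opposite vertices of the square. The parts of $R$ and $R'$ between these arcs form a M\"obius band with the same boundary as the square. We obtain a projective plane in $S^3$, a contradiction.
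\end{proof}

\subsection{Windows}
A \emph{marked surface} is a compact surface $\Sigma$, possibly empty or non-orientable, with disjoint arcs in $\partial\Sigma$ called \emph{marks}, at least one in each component. An arc with ends in the marks is \emph{essential} if it is not parallel into a mark. Given a system $\cA$ of disjoint non-isotopic essential arcs in $P$, choose disjoint regular neighborhoods of them, called \emph{bands}, each fibered by parallel copies of its arc.

\begin{definition}
A \emph{partial window} over $\cA$ is an $I$-bundle $p:W\to\Sigma$ over a marked surface, with $W\subset X$, satisfying (W1) and (W2) below. It is a \emph{window} if $\cA=\cA(X)$ and (W3) also holds.
\begin{enumerate}[label=(W\arabic*)]
\item $W\cap F=\partial_hW$, and $W\cap P$ is the union of the bands, which are the preimages of the marks, with the given fibers.
\item No boundary circle of $\partial_hW$ disjoint from $\partial P$ bounds a disk in $F$.
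\item Every disjoint union of good rectangles whose $P$-sides are fibers of the bands is isotopic, relative to $P$, to a vertical surface in $W$.
\end{enumerate}
\end{definition}

We name each mark after its arc in $\cA$. By (W2), a disk in $F$ with boundary in $\partial_hW$ lies in $\partial_hW$. Hence $\partial_hW$ is $\pi_1$-injective in $F$. Every fiber can be moved through fibers into a band, so by (E) no fiber is homotopic into $F$.

\begin{lemma}\label{lm:partial}
Let $p:W\to\Sigma$ be a partial window.
\begin{enumerate}
\item The preimage of an essential arc is a good rectangle, and the preimage of an essential two-sided curve is a good annulus.
\item Let $R$ be as in \textup{(W3)}, or a good annulus. After an isotopy relative to $P$, no circle of $R\cap\Fr W$ bounds a disk in $R$, every arc of $R\cap\Fr W$ joins the two $F$-sides (or boundary circles) of its component in both surfaces, and $\partial R$ has no bigon with $\partial\Fr W$ in $F$.
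\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose an $F$-side of $p^{-1}(\ell)$ cuts off a disk $d\subset F$, taken outermost, and let $u=d\cap\partial P$. Apply Lemma \ref{lm:basic}(i) to $p^{-1}(\ell)\cup d$, pushed off $\partial X$. It shows that the two $P$-sides bound a strip in $P$ having $u$ as one end. This strip lies in a band, so $\partial d\subset\partial_hW$, and hence $d\subset\partial_hW$. Projecting $d$ shows that the arc $\ell$ is inessential. The preimage of an essential two-sided curve is incompressible by (W2), and it is not parallel into $F$ because no fiber is homotopic into $F$.

(ii) Minimize $(|\partial R\cap\partial\Fr W|,|R\cap\Fr W|)$ relative to $P$. There are no bigons, and no circle bounds a disk, since $\Fr W$ is incompressible. All arcs have their ends in $F$. In either surface, an arc is of the stated kind exactly when it is not homotopic into $F$. So any other arc cuts off a disk from both surfaces, and an outermost one is removed by Lemma \ref{lm:basic}(i).
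\end{proof}

\begin{theorem}\label{teo:window}
Every tangle exterior has a window.
\end{theorem}
\begin{proof}
Collars of the bands form a partial window over $\cA(X)$. Every partial window satisfies $2\chi(\Sigma)=\chi(\partial_hW)\ge\chi(F)$, so we may choose one minimizing $(\chi(\Sigma),|\partial\Sigma|)$ lexicographically. Let $R$ be as in (W3), positioned as in Lemma \ref{lm:partial}(ii).

Suppose $R\not\subset W$, and let $D$ be a component of $\overline{R-W}$. It is a square with two sides in $F$ and two sides in $\Fr W$, which we may take to be fibers. So $W'=W\cup N(D)$ is an $I$-bundle over $\Sigma$ with a strip attached. If one boundary circle of a new frontier annulus bounds a disk in $F$, then so does the other. These disks lie outside $W'$, because every component of $\partial_hW'$ reaches $\partial P$. Together with the annulus they bound a ball, over which the $I$-bundle extends. Adding all such balls gives a partial window.

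Since $\chi(\Sigma)$ is minimal, some boundary circle of the base has been capped off. If this circle runs along only one side of the strip, the disks over its cap are bigons, contrary to Lemma \ref{lm:partial}(ii). If it runs along both sides, the new base has the same Euler characteristic as $\Sigma$ and fewer boundary circles, contrary to minimality.

Thus $R\subset W$. Disjoint disks in an $I$-bundle, each meeting the vertical boundary in two fibers, can be made vertical by an isotopy fixing these fibers; see \cite[Lemma 3.4]{Wal} and \cite[Section 5]{Joh}. This proves (W3).
\end{proof}

Every mark of a window is an end of an essential arc. So no component of its base is a disk with a single mark.

\section{Classification of good rectangles}\label{sec:rectangles}

Here we determine the windows of the tangles $(B,G)$ that occur in genus two, allowing essential tori. Let $\hat G$ be the union of $G$ and the cone on its three ends in the ball complementary to $B$. Then $\hat V=\overline{S^3-X}$ is a regular neighborhood of $\hat G$.

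\subsection{$\tau$-tangles}
In this case $\hat G$ is a theta-graph, with edges $e_a,e_b,e_c$ dual to $a,b,c$. We call $(B,G)$ a \emph{M\"obius tangle with special end $c$} if $e_a\cup e_b$ bounds a M\"obius band that contains $e_c$ as an essential arc. The core of the band may be knotted. If it is unknotted and the band has $m$ half-twists, this is the rational $\tau$-tangle of slope $\pm1/m$ in \cite{OW}. For $m=\pm3$ we call it a \emph{trefoil tangle}; its \emph{handedness} is that of the trefoil $e_a\cup e_b$. A trefoil tangle has a good rectangle with $P$-sides $ca,cc$, namely the type II rectangle constructed in \cite[Section 3]{OW}.

\begin{theorem}\label{teo:tau}
The base of a window of a $\tau$-tangle is empty, except in the following cases, listed up to relabeling.
\begin{enumerate}
\item For a M\"obius tangle with special end $c$ that is not a trefoil tangle, it is a disk with marks $ca,cb$.
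\item For a trefoil tangle with special end $c$, it is a disk with marks $ca,cb,cc$.
\item For such a trefoil tangle with a local knot tied in $e_b$, it is a disk with marks $ca,cc$.
\end{enumerate}
Any two tangles in \textup{(ii)} are related by a homeomorphism preserving the labels $a,b,c$.
\end{theorem}
\begin{proof}
Let $R$ be a good rectangle. As $F$ is a pair of pants, the $F$-sides of $R$ have the same types as its $P$-sides.

Suppose the $P$-sides are parallel. Adding the strip between them to $R$ gives an annulus or a M\"obius band with boundary in $F$. It is not a M\"obius band, since every curve in $F$ bounds a disk in the ball $N(G)$. So each $F$-side joins the two corners at one end of the strip, and all four sides are loops, say $cc$. The two boundary circles of the annulus are then parallel to $a$ and $b$. But $[a]\ne\pm[b]$ in $H_1(X)$. Hence, up to relabeling, the $P$-sides are $ca,cb$ or $ca,cc$.

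\emph{Sides $ca,cb$.} The curve $\partial R$ runs along $e_c,e_a,e_c,e_b$ in turn, passing over $e_c$ twice in the same direction. Extending $R$ across $\hat V$ to $\hat G$ gives a M\"obius band as in the definition. Conversely, such a band meets $X$ in a rectangle of this kind.

\emph{Sides $ca,cc$.} There are three corners on $c$, and the $P$-side $ca$ and the $F$-side $ca$ end at different ones, since $\partial R$ is connected. The two possible choices are exchanged by a reflection. So $(\hat V,\hat G,\partial R)$ is unique up to a homeomorphism preserving labels and vertices. Since $\partial R$ meets $a$ once and misses $b$, the union $U=\hat V\cup N(R)$ is a solid torus. The disk bounded by $b$ is a meridian disk of $U$ and meets $\hat G$ once. Every embedding of $U$ in $S^3$ is obtained from an unknotted one by tying a knot near this disk and twisting along it, and the twist does not affect $\hat G$. Thus, when $U$ is unknotted, there is only one labeled tangle up to homeomorphism, and in general the tangle is obtained from it by tying a local knot in $e_b$. A trefoil tangle has such a rectangle, and by Lemma \ref{lm:noknot} it has no local knot. So the tangle with $U$ unknotted is the trefoil tangle. This also proves the last assertion.

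No good rectangle has parallel $P$-sides, so by Lemma \ref{lm:partial}(i) all components of the base are disks. Each has at least two marks, so a non-empty base is a single disk. Its marks cannot be $ab,bc,ca$. Otherwise there would be disjoint rectangles $R,R'$ whose boundaries represent $2e_c-e_a-e_b$ and $2e_a-e_b-e_c$ in $H_1(\hat G)$. Then $H_1(\hat V\cup N(R\cup R'))\cong\mathbb Z/3$, which Alexander duality forbids. The remaining sets of marks are $\{ca,cb\}$, $\{ca,cb,cc\}$ and $\{ca,cc\}$. The preceding two paragraphs and Lemma \ref{lm:noknot} identify them with (i), (ii) and (iii).
\end{proof}

\subsection{$\rho$-tangles}
Label the ends so that $c=\partial T$, and call $c$ the \emph{special end}. The exterior of $t_\rho$ in $B$ is a copy of $E(K)$. Its boundary is the union of $T$ and a disk $\Delta\subset\partial B$ containing $\partial t_1$. We call the tangle \emph{peripheral} if $t_1$ is parallel in $E(K)$ to an arc in $\partial E(K)$ that meets $T$ in a single essential arc. This arc closes up in $\Delta$ to an essential curve $\gamma\subset\partial E(K)$, the \emph{slope} of the tangle. For trivial $K$ these are the torus $\rho$-tangles of \cite{OW}. A peripheral tangle has \emph{order two} if $K$ is trivial and $\gamma$ winds twice around the solid torus $E(K)$.

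\begin{theorem}\label{teo:rho}
The base of a window of a $\rho$-tangle is $\Sigma_0\sqcup\Sigma_c$, where $\Sigma_0$ is empty or a disk with marks $ca,cb$, and $\Sigma_c$ is empty or an annulus or a M\"obius band with the single mark $cc$. The tangle is peripheral if and only if $\Sigma_0\ne\emptyset$. In that case $\Sigma_c\ne\emptyset$, and $\Sigma_c$ is a M\"obius band if and only if the tangle has order two.
\end{theorem}
\begin{proof}
Every $F$-side in $A_1$ is a spanning arc, so a good rectangle has equally many corners on $a$ and $b$. Its $P$-sides are therefore $ab,ab$, or $ca,cb$, or $cc,cc$. In the first case, adding the strip between them gives a M\"obius band whose boundary bounds a disk in $N(t_1)$, which is impossible. So a component of the base is either a disk with marks $ca,cb$, or a non-disk $\Sigma_c$ with the single mark $cc$. The horizontal boundary over $\Sigma_c$ lies in $T$. Hence $2\chi(\Sigma_c)\ge-1$, and $\Sigma_c$ is an annulus or a M\"obius band.

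A good rectangle $R$ with $P$-sides $ca,cb$ has one $F$-side in $A_1$ and one, $\delta$, in $T$. It is the same thing as a parallelism showing that the tangle is peripheral. Given $R$, the frontier $R^*$ of $N(R\cup A_1)$ is a separating good rectangle with $P$-sides $cc,cc$. So $\Sigma_c\neq\emptyset$. An annulus with one mark has only one essential arc. Hence $\Sigma_c$ is a M\"obius band exactly when some good rectangle with sides $cc,cc$ is non-separating.

Suppose $\Sigma_c$ is a M\"obius band. The rectangle over a non-separating arc is a non-separating disk in $E(K)$, so $K$ is trivial. The vertical M\"obius band over the core of $\Sigma_c$ meets this disk in one fiber, so its boundary winds twice around $E(K)$. This boundary misses $\delta$, so it is parallel to $\gamma$.

Conversely, suppose the tangle has order two. Choose a meridian disk of $E(K)$ meeting $\gamma$ twice. We may take $\Delta$ to be a thin neighborhood of an arc of $\gamma$ containing both points, and $t_1$ to be the complementary arc pushed inside. The meridian disk is then a non-separating rectangle with $P$-sides $cc,cc$. It is good, since an inessential $F$-side would make it parallel into $P$ by Lemma \ref{lm:basic}(i).
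\end{proof}

\section{Classification of good annuli}

We return to arbitrary genus. Consider the isotopy classes in $\partial V$ of essential curves that can be moved off $\partial P$. Join two of them if they cobound a good annulus in $X_1$ or $X_2$, and call the resulting equivalence classes simply \emph{classes}. For a class $\cC$, let $k_\cC$ be its number of members. Let $h_\cC\in\{0,1,2\}$ be the largest $h\le2$ such that members of $\cC$, not necessarily distinct, have $h$ pairwise disjoint companions in $M$. Part (ii) of the next lemma shows that $h_\cC$, like $k_\cC$, is determined by the tangles. Part (iii) is \cite[Lemma 2.4]{OW}.

\begin{lemma}\label{lm:split}
\begin{enumerate}
\item The two boundary circles of a non-crossing essential annulus lie in the same class.
\item The companions in the definition of $h_\cC$ can be chosen disjoint from $P$.
\item If $M$ contains an incompressible torus, then so does $X_1$ or $X_2$.
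\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Lemma \ref{lm:dichotomy}, $P$ cuts the annulus into annuli. Drag a collar of $\partial P$ in $P$ into $F_i$. Each piece in $X_i$ then becomes good or parallel into $F_i$.

(ii), (iii) Let $Y$ be one of the companions, or the non-trivial knot exterior in $M$ bounded by the torus. We may assume that $P\cap\partial Y$ consists of parallel essential curves of a slope $x$, each peripheral in $P$. For companions this is arranged for all of them at once, and $x$ is the core of the foot. If $Y$ misses $P$, we keep it. Otherwise, a curve of $S\cap\partial Y$ innermost in $S$ bounds a disk outside $Y$, so $x$ generates $H_1(Y)\cong\mathbb Z$. No component of $P\cap Y$ is then a pair of pants, since its boundary would be an odd multiple of $x$.

So $P$ cuts $Y$ along annuli, and some piece $Y'\subset X_i$ is non-trivial. As $x$ is its meridian, $Y'$ is a non-trivial knot exterior, and $\pi_1(Y')$ injects into $\pi_1(M)$. This proves (iii). For (ii), drag the annuli $Y'\cap\partial X_i$ into $F_i$ as above, and push all but one of them off $F_i$. Their cores belong to $\cC$ by the argument for (i). Disjoint companions give disjoint pieces.
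\end{proof}

\begin{theorem}\label{teo:class}
For every class $\cC$, the number $k_\cC$ is finite, and exactly $f(k_\cC,h_\cC)$ essential annuli, up to isotopy, have their boundary in $\cC$. Moreover, $h_\cC$ can be computed from the companions of any one member of $\cC$.
\end{theorem}
\begin{proof}
Write $k=k_\cC$ and $h=h_\cC$. A \emph{block} is a submanifold $Z\subset M$ bounded by a torus that meets $\partial V$ in one or more annuli, its \emph{feet}, whose cores are distinct members of $\cC$. Companions are blocks, and so is a collar of a member of $\cC$.

\emph{Step 1: every block extends to a homeomorphic block with a foot at each member of $\cC$.} If some member is not a foot of $Z$, then there is an essential annulus $A$ joining the core $x$ of a foot to a member $y$ that is not a foot. Keeping $x$ in its foot, minimize the intersection of $A$ with $\Fr Z$. An arc of intersection would have both ends on $y$, so it would be inessential in $A$. It could be removed, because the components of $\Fr Z$ are essential unless $Z$ is a collar, in which case we take $Z$ thin. So $A\cap\Fr Z$ consists of cores. Adding a neighborhood of the last piece of $A$ to $Z$ creates a foot at $y$. The process stops, as the feet are disjoint and non-parallel. In particular $k$ is finite, and any two distinct members of $\cC$ cobound an essential annulus.

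\emph{Step 2: the case $h\le1$.} Apply Step 1 to a collar if $h=0$, and to a companion if $h=1$. The resulting block $Z$ has $k$ feet, and it is trivial exactly when $h=0$. Let $A$ be an essential annulus with boundary in $\cC$. Put $\partial A$ in the feet, and minimize the number of circles in $A\cap\Fr Z$.

Suppose a piece $A'$ of $A$ lies outside $Z$. If its ends lay on different components of $\Fr Z$, we could close it up inside $Z$ to a torus separating two feet, contradicting the connectedness of $V$. So $A'$ and an annulus in $\Fr Z$ bound a submanifold $Y'\subset M$ outside $Z$. If $Y'$ is trivial, we can reduce $|A\cap\Fr Z|$. Otherwise, extending $Y'$ along $\Fr Z$ to $\partial V$ gives a companion disjoint from a shrunken copy of $Z$, and so $h+1$ disjoint companions. Both are impossible, and hence $A\subset Z$.

If both pieces of $Z$ cut along $A$ were non-trivial, they would give two disjoint companions. So $A$ is parallel to an annulus in $\partial Z$ that is not contained in a foot. Order the feet cyclically around $\partial Z$. Then $A$ is isotopic to one of $k^2$ annuli $A_{ij}$, obtained by pushing into $Z$ the part of $\partial Z$ that runs forward from the $i$th foot to the $j$th; here $A_{ii}$ goes all the way around.

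If $i\ne j$, then $A_{ij}$ is essential, as its boundary circles are not parallel. The annulus $A_{ii}$ is essential exactly when $Z$ is non-trivial. The boundaries distinguish all these annuli, except $A_{ij}$ from $A_{ji}$. These two cobound a copy of $Z$, so by (P) they are isotopic exactly when $Z$ is trivial. The count is therefore $\binom k2$ if $h=0$, and $k^2$ if $h=1$. In the latter case each $A_{ii}$ bounds a companion of the $i$th member.

\emph{Step 3: the case $h=2$.} Take two disjoint companions. If their feet are parallel, join them by a collar of the annulus between the feet. Otherwise, take an essential annulus with one boundary circle in each foot, meeting the frontiers in cores, and join the companions along a piece of it that runs from one to the other. Apply Step 1 to the resulting block, and push all feet but one off $\partial V$. For any prescribed $x\in\cC$, this gives a companion $Y$ of $x$ that is cut, by an annulus with boundary in the foot, into non-trivial pieces $Y_1,Y_2$. We number them so that $Y_1$ meets the foot in one annulus. In particular, $x$ has two disjoint companions.

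With a base point on $\partial Y_1\cap\partial Y_2\cap\partial V$, we have
\[
\pi_1(Y)=\pi_1(Y_1)*_{\langle x\rangle}\pi_1(Y_2)\subset\pi_1(M).
\]
A curve $t\subset\partial Y$ crossing $x$ once represents $t_1t_2$, where $t_i$ and $x$ generate $\pi_1(\partial Y_i)$. As $Y_i$ is non-trivial, $t_i\notin\langle x\rangle$ in $\pi_1(Y_i)$. So no non-zero power of $t$ lies in $\pi_1(Y_1)$, which is its own normalizer in the amalgam.

Let $\phi$ be the twist in the direction $t$ along a torus in $Y$ parallel to $\partial Y$. It acts on $\pi_1(Y)$ as conjugation by $t$. Suppose an isotopy carries $\Fr\phi^m(Y_1)$ to $\Fr Y_1$. Then it carries $\phi^m(Y_1)$ to $Y_1$, and we may assume it returns the base point to itself. The track of the base point normalizes $\langle x\rangle$ in $\pi_1(\partial V)$, so it lies in $\langle x\rangle$. Hence $t^m$ normalizes $\pi_1(Y_1)$, and $m=0$. The essential annuli $\Fr\phi^m(Y_1)$ are thus pairwise non-isotopic.
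\end{proof}

\subsection{Good annuli in $\rho$-tangles}
By a \emph{slope} of $T$ we mean an isotopy class of essential non-peripheral curves in $T$.

\begin{lemma}\label{lm:slope}
In a $\rho$-tangle exterior, at most one slope of $T$ occurs in the boundaries of good annuli.
\end{lemma}
\begin{proof}
Let $A,A'$ be good annuli in minimal position that carry different slopes. They meet in spanning arcs, so each of the four boundary circles is crossed. None of them is then parallel to $a$, $b$ or $c$. So $\partial A$ consists of two copies of one slope, and $\partial A'$ of two copies of the other. Now $N(A\cup A')$ is an $I$-bundle with horizontal boundary $N(\partial A\cup\partial A')\subset T$. Its frontier annuli pair off the boundary circles of this subsurface. One of these circles is parallel to $c$, and all the others bound disks in $T$. This contradicts the incompressibility of $F$.
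\end{proof}

A $\rho$-tangle is \emph{of Hopf type} if a good annulus joins a slope of $T$ to a curve parallel to $a$, $b$ or $c$. Equivalently, $K$ bounds a disk in $B$ whose interior meets $G$ in one point. For a $\rho$-tangle not of Hopf type, put $w=0$, $1$ or $\infty$ according as the largest number of disjoint companions in $X$ of slopes of $T$ is zero, one or more. Put $w=0$ for tangles of Hopf type and for $\tau$-tangles.

\begin{lemma}\label{lm:peripheral}
A peripheral tangle of slope $\gamma$ is not of Hopf type. It has $w=\infty$ if $E(K)$ contains an essential annulus of slope $\gamma$, and $w=1$ otherwise.
\end{lemma}
\begin{proof}
Let $R$ be the rectangle with $P$-sides $ca,cb$. A vertical annulus over $\Sigma_c$ is good and has both boundary circles of slope $\gamma$. So $\gamma$ is the slope in Lemma \ref{lm:slope}, and it has a companion. A good annulus with a boundary circle of slope $\gamma$ misses $R$ in minimal position, since that circle does. But $\partial R$ crosses every curve parallel to $a$, $b$ or $c$. So the tangle is not of Hopf type.

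For the same reason, the companions of $\gamma$ can be moved into $X$ cut along $R$, which is a copy of $E(K)$. There are two disjoint ones exactly when an annulus of slope $\gamma$ cuts $E(K)$ into two non-trivial pieces, that is, when such an annulus is essential.
\end{proof}

\section{Annuli in a $3$-decomposable handlebody-knot exterior}

\subsection{Arbitrary genus}
Choose windows $W_i\to\Sigma_i$ of $X_i$ that use the same band for each arc in $\cA(X_1)\cap\cA(X_2)$. Push all other bands slightly off $P$, forget their marks, and discard the components left without marks. The remaining $I$-bundles fit together to an $I$-bundle $p:W\to\Sigma$. Its base is the union of the $\Sigma_i$ along the common marks, which we call \emph{seams}. Let $\kappa$ be the number of isotopy classes of two-sided curves in $\Sigma$ that cannot be isotoped off the seams.

\begin{theorem}\label{teo:main}
Let $V$ be an irreducible handlebody-knot of any genus with a $3$-decomposing sphere. Then $\ell\mapsto p^{-1}(\ell)$ is a bijection from the curves counted by $\kappa$ to the isotopy classes of crossing annuli, and
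\[
n(V)=\kappa+\sum_{\cC}f(k_\cC,h_\cC),
\]
where the sum runs over all classes and $f$ is given by \eqref{eq:f}.
\end{theorem}
\begin{proof}
By Lemmas \ref{lm:dichotomy} and \ref{lm:split}(i) and Theorem \ref{teo:class}, the sum counts the non-crossing annuli. It remains to establish the bijection.

Let $\ell$ be counted by $\kappa$ and meet the seams minimally. The seams cut it into essential arcs, so $p^{-1}(\ell)$ is a crossing annulus by Lemmas \ref{lm:partial}(i) and \ref{lm:dichotomy}. Conversely, a crossing annulus is a union of good rectangles, and its arcs in $P$ belong to both $\cA(X_1)$ and $\cA(X_2)$. Move these arcs into the bands and apply (W3) on each side. The annulus becomes $p^{-1}(\ell)$ for a two-sided curve $\ell$, which cannot be moved off the seams.

For injectivity, note first that the preimage of any essential two-sided curve has essential boundary in $\partial V$: it is isotopic to a crossing annulus or to a good annulus. Applying this to $\partial\Sigma$ shows that $\partial_hW$ is $\pi_1$-injective in $\partial V$. Now let $\ell,\ell'$ be counted by $\kappa$, in minimal position with each other and with the seams. Suppose $A=p^{-1}(\ell)$ and $A'=p^{-1}(\ell')$ are isotopic. The curves $\partial A$ and $\partial A'$ have no bigon in the double cover $\partial_hW$ of $\Sigma$, and hence none in $\partial V$. Being isotopic, they are disjoint. By (P), $A$ and $A'$ cobound a product region $U$.

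The circles $\partial P$ meet the two annuli $U\cap\partial V$ only in spanning arcs. A component of $P\cap U$ is a region of $P$ cut along essential arcs, and it contains no component of $\partial P$, so it is a disk. Its boundary crosses the four annuli of $\partial U$ in cyclic order. It is therefore a meridian disk of $U$, with exactly four sides. So it is a strip between parallel arcs of $P$, and lies in a band. Consequently $\partial P$ cuts $U\cap\partial V$ into squares whose boundaries lie in $\partial_hW_1$ or $\partial_hW_2$. By (W2), these squares lie in $\partial_hW$. Projecting one of the two annuli to $\Sigma$ shows that $\ell$ and $\ell'$ are homotopic, and hence isotopic.
\end{proof}

\begin{corollary}\label{cor:six}
The number of crossing annuli is at most six or is infinite.
\end{corollary}
\begin{proof}
Consider a component of $\Sigma$ that contributes to $\kappa$. It contains a seam $\sigma$ that is an essential arc. If the component is an annulus, a M\"obius band, a pair of pants or a once-punctured M\"obius band, it has $1$, $1$, $3$ or $4$ essential two-sided curves, respectively. If $\sigma$ is its only seam, then $\sigma$ cuts it into two non-disks, so two of these curves miss $\sigma$. The component thus contributes at most twice its number of seams, and there are at most three seams in all.

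Any other component contains an essential once-punctured torus, once-punctured Klein bottle or four-holed sphere that includes a boundary circle on which $\sigma$ ends. Each of these surfaces has infinitely many two-sided curves, and only finitely many of them miss a given essential arc. So $\kappa=\infty$.
\end{proof}

Call a tangle \emph{simple} if $F$ is incompressible and $X$ contains no incompressible torus and no good annulus.

\begin{corollary}\label{cor:hyp}
A handlebody-knot $V$ with a $3$-decomposing sphere, not assumed irreducible, is hyperbolic if and only if both tangles are simple and $\cA(X_1)\cap\cA(X_2)$ has at most one member. If both tangles are simple, then $n(V)=1$ when there are two common arcs, and $n(V)\in\{3,4,\infty\}$ when there are three.
\end{corollary}
\begin{proof}
A tangle that is not simple gives an essential disk, torus or annulus in $M$. Suppose both are simple. By Lemmas \ref{lm:basic} and \ref{lm:split}, $V$ is irreducible and atoroidal, and every class has $k_\cC=1$ and $h_\cC=0$. So $n(V)=\kappa$. By Lemma \ref{lm:partial}(i), the base of each window consists of disks, so it is empty or a single disk. Hence $\Sigma$ is empty or consists of two disks joined along the seams, and $\kappa$ counts all its essential two-sided curves. One seam gives a disk, and two give an annulus or a M\"obius band. Three give a pair of pants or a once-punctured M\"obius band, torus or Klein bottle. Thurston's theorem completes the proof.
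\end{proof}

\subsection{Genus two}
Let $\Gamma$ be the spine determined by the decomposition. Three, two or one of its edges meet $S$, according as the decomposition is of type $\tau\tau$, $\tau\rho$ or $\rho\rho$. For each such edge $e$, let $h_e$ be the largest number, up to two, of disjoint local knots on $e$. Let $k_e-1$ be the number of $\rho$-tangles in which $K$ bounds a disk whose interior meets $\Gamma$ just once, in $e$. Let $w_1,w_2$ be the values of $w$ for the two tangles.

\begin{theorem}\label{teo:two}
Every $3$-decomposable handlebody-knot of genus two satisfies
\begin{equation}\label{eq:two}
n(V)=\kappa+w_1+w_2+\sum_e f(k_e,h_e).
\end{equation}
We have $\kappa=0$ unless the special ends of the two tangles coincide and the pair of tangles is in the following table.
\begin{center}\upshape\small
\begin{tabular}{clcc}
 & tangles & $\kappa$ & $n(V)$\\ \hline
(1) & two M\"obius tangles, not both trefoil & $1$ & $1$\\
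(2) & two trefoil tangles of opposite handedness & $3$ & $3$\\
(3) & two trefoil tangles of the same handedness & $\infty$ & $\infty$\\
(4) & (2) or (3), with local knots tied in one non-special edge $e$ & $1$ & $1+f(1,h_e)$\\
(5) & M\"obius but not trefoil, and peripheral & $1$ & $1+w$\\
(6) & trefoil, and peripheral not of order two & $3$ & $3+w$\\
(7) & trefoil, and peripheral of order two & $\infty$ & $\infty$
\end{tabular}
\end{center}
In \textup{(5)} and \textup{(6)}, $w=\infty$ if $E(K)$ contains an essential annulus of slope $\gamma$, and $w=1$ otherwise. In all cases $n(V)\in\{0,1,2,3,4,5,9,\infty\}$.
\end{theorem}
\begin{proof}
The essential curves disjoint from $\partial P$ are the meridians of the edges $e$ and the slopes of the once-punctured tori. Meridians of distinct edges $e$ are not homologous in $M$, even up to sign, so they lie in distinct classes. By Lemma \ref{lm:slope}, the class of the meridian of $e$ has $k_e$ members. By the last assertion of Theorem \ref{teo:class}, it contributes $f(k_e,h_e)$. Every other class consists of a single slope, and by Lemmas \ref{lm:split}(ii) and \ref{lm:slope} these contribute $w_1+w_2$ in total. This proves \eqref{eq:two}.

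We compute $\kappa$ from Theorems \ref{teo:tau} and \ref{teo:rho}. The marks of a tangle with special end $c$ lie in $\{ca,cb,cc\}$. If the special ends differ, there is at most one seam, with a disk on each side, and $\kappa=0$. They do differ in a $\rho\rho$-decomposition, since $V$ is connected. So assume that both special ends are $c$.

\emph{Type $\tau\tau$.} Both bases are disks, so $\kappa\neq 0$ requires at least two seams. There are exactly two in cases (1) and (4), where $\Sigma$ is an annulus or a M\"obius band and $\kappa=1$. There are three when both tangles are trefoil tangles. In that case let $\phi:X_1\to X_2$ be a label-preserving homeomorphism as in Theorem \ref{teo:tau}, and take $W_2=\phi(W_1)$.

If the handedness differs, then $\phi$ reverses orientation, and we may assume $\phi|_P$ is the identity. So $\Sigma$ is the double of a disk along three marks, which is a pair of pants, and $\kappa=3$. Otherwise we may assume $\phi|_P$ is the reflection fixing the arcs $ab,bc,ca$. This reflection exchanges the two sides of $ca$ and of $cb$, and preserves each side of $cc$. So two of the three marks are glued with a flip. Then $\Sigma$ is a once-punctured Klein bottle, and $\kappa=\infty$.

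\emph{Type $\tau\rho$.} Unless both $ca$ and $cb$ are seams, the pieces of $\Sigma$ are joined in a tree pattern and at most one is not a disk, so $\kappa=0$. If both are seams, the tangles are M\"obius and peripheral. Consider their rectangles with $P$-sides $ca,cb$. In the peripheral tangle, an $F$-side joins the two corners on $c$; in the M\"obius tangle it does not. So the union of the rectangles is a M\"obius band, and the two disks glued along $ca$ and $cb$ form a M\"obius band as well. This gives $\kappa=1$ in case (5).

For a trefoil tangle, $\Sigma_c$ is also attached, along the seam $cc$. If $\Sigma_c$ is an annulus, then $\Sigma$ is a once-punctured M\"obius band. Of its four essential two-sided curves, only the core of $\Sigma_c$ misses the seams, so $\kappa=3$. If $\Sigma_c$ is a M\"obius band, then $\Sigma$ is a once-punctured Klein bottle, and $\kappa=\infty$.

In the cases of the table, Lemma \ref{lm:peripheral} gives $k_e=1$ and the value of $w$. Lemmas \ref{lm:noknot} and \ref{lm:split}(ii) give $h_e=0$, except for the knotted edge in (4). This proves the last column, whose values are $1,2,3,4$ or $\infty$.

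Finally, let $\kappa=0$. If no tangle is of Hopf type, then \eqref{eq:two} is a sum of three terms in $\{0,1,\infty\}$. If one is, it is the sum of a term $f(2,h_e)\in\{1,4,\infty\}$ and a term in $\{0,1,\infty\}$. If both are, it equals $f(3,h_e)\in\{3,9,\infty\}$.
\end{proof}

\begin{remark}\label{rem:compare}
If $V$ is atoroidal, then all $h_e$ vanish and $w_i\le1$. Theorem \ref{teo:two} then agrees with \cite[Theorems 6.1--6.3]{OW}, except in two cases.

First, take a special $\tau\rho$-decomposition into a tangle of slope $1/m$, $m\neq\pm3$, and a $(\pm2,q)$-torus $\rho$-tangle. By (5) it has two essential annuli, while the statement of \cite[Theorem 6.2]{OW} assigns it one.

Second, a $\rho\rho$-decomposition with both tangles of Hopf type has $f(3,0)=3$ essential annuli, not two. The third is the union of the other two along a meridian, pushed off $\partial V$. It meets $P$ in a circle, a possibility omitted in \cite[Lemma 2.3]{OW}. Triples of this kind appear in \cite{Wan}. Neither correction affects the hyperbolicity results of \cite{OW}.
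\end{remark}

\section{Realization}

\subsection{Genus two}
\begin{theorem}\label{teo:values}
Each of $0,1,2,3,4,5,9,\infty$ equals $n(V)$ for some $3$-decomposable handlebody-knot $V$ of genus two.
\end{theorem}
\begin{proof}
An atoroidal $\tau$- or $\rho$-tangle that is neither trivial nor the Hopf $\rho$-tangle is \emph{essential}, that is, $P$ is incompressible and $\partial$-incompressible in its exterior \cite[Lemma 2.7]{OW}. This applies to the trefoil tangles, to the M\"obius tangle $\mu$ with unknotted core and five half-twists, and to a peripheral tangle $\nu$ with $K$ trivial and winding number three. Their exteriors are handlebodies. Two copies of $\mu$ give $n(V)=0$ if their special ends differ, and $n(V)=1$ if they coincide. Cases (2), (6) and (3) of Theorem \ref{teo:two} give $3$, $4$ and $\infty$.

For the other values we use two operations. One is tying a local knot. The other is \emph{looping} a $\tau$-tangle \cite{Wan}: join $e_a$ and $e_b$ into one arc, and attach $e_c$ to a small circle around it. In both cases the new exterior contains an annulus $A$ with boundary in the new surface $F$. Cutting along $A$ returns the old exterior, together with a non-trivial knot exterior in the first case.

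Both operations preserve essentiality. Indeed, take a compressing or $\partial$-compressing disk of $P$ that meets $A$ minimally. An outermost piece disjoint from $P$ has its boundary in an incompressible surface. So its arc does not span $A$, and it can be removed by surgery. The disk therefore lies in the old exterior, which is impossible.

Let $\lambda$ be the looping of $\mu$, where $c$ is the special end. It is of Hopf type. The group of the exterior of $\mu$ is free on meridians $a,b$, as $\mu$ is rational. So the group of the exterior of $\lambda$ is $\langle a,b,t\mid tat^{-1}=b^{\pm1}\rangle$, which is free. By Lemma \ref{lm:split}(iii), the $\rho\rho$-decompositions $\lambda\cup\nu$ and $\lambda\cup\lambda$ are atoroidal. They have $f(2,0)+1=2$ and $f(3,0)=3$ essential annuli.

Now tie a trefoil in the edge $e$ that meets $S$, inside a copy of $\lambda$. Then $h_e=1$. To see this, suppose there were two disjoint local knots, and cut their exteriors along $A$ as in Lemma \ref{lm:split}. We would get two disjoint $\pi_1$-injective non-trivial knot exteriors. Neither lies in the original atoroidal exterior. They cannot both lie in the trefoil exterior, where every incompressible torus is $\partial$-parallel. So the two new handlebody-knots have $f(2,1)+1=5$ and $f(3,1)=9$ essential annuli.
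\end{proof}

\subsection{Higher genus}
We use Myers' theorem \cite[Theorem 1.1]{Mye}. In a compact connected orientable $3$-manifold with no sphere in its boundary, every non-empty compact proper $1$-manifold is homotopic, relative to its boundary, to one whose exterior is irreducible and $\partial$-irreducible and has no essential annulus or torus.

\begin{theorem}\label{teo:realize}
Let $\Sigma_1,\Sigma_2$ be marked surfaces with three marks each, and suppose no component is a disk with a single mark. Every surface $\Sigma$ obtained by gluing them along their marks arises as in Theorem \ref{teo:main} from some irreducible $3$-decomposable handlebody-knot. If $\Sigma_i$ is a disk, the $i$th tangle can be taken to be simple.
\end{theorem}
\begin{proof}
Take the orientable $I$-bundle over $\Sigma$. Identify the squares over the seams, compatibly with orientations, with bands for $ab,bc,ca$ in a pair of pants $P\subset S$. We construct the tangle in $B_1$; the other is constructed in the same way.

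Let $W$ be the part of the bundle over $\Sigma_1$. Embed the handlebody $H=B_2\cup W$ in $S^3$, extending the inclusion of $B_2$. Let $Q_0\subset\partial H$ be the union of $\partial_hW$ and the three disks of $\overline{S-P}$. The complementary surface $Q\subset\partial H$ consists of the frontier of $W$ and the two hexagons left by the bands in $P$. Its components are the frontier annuli and one surface with $\chi=-1$, which is a thickened trivalent graph with the hexagons as vertices.

Let $V_1$ be a collar of $Q_0$ outside $H$, with one or more $1$-handles attached so that it is connected. This is a handlebody. By Myers' theorem we can choose the handles so that $Y=\overline{S^3-H-V_1}$ is irreducible and $\partial$-irreducible and has no essential annulus or torus. The tangle exterior is $X=W\cup Y$.

The curves $\partial Q$ are essential in $\partial Y$, and the fibers of $\Fr W$ are essential arcs in $Q$. The boundary of any disk in $Y$ bounds a disk in $\partial Y$, which meets $\partial Q$ only in arcs. Hence:
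\begin{enumerate}[label=(\alph*)]
\item no disk in $Y$ meets $Q$ in a single essential arc;
\item if a disk in $Y$ meets $Q$ in two fibers, then they bound a strip in $Q$, necessarily inside $\Fr W$, and its other two sides form bigons with $\partial\Fr W$ in $F$.
\end{enumerate}

Suppose $D\subset X$ is a compressing disk of $F$, or a disk with two corners and an essential $P$-side $\eta$. A compressing disk of $P$ would give one of $F$, so it needs no separate treatment. Arrange that $\eta$ is either a fiber of a band, or a loop, say $cc$, crossing the band $ab$ once. Subject to this, choose $D$ to minimize $|D\cap\Fr W|$. There are no circles of intersection.

Consider an outermost subdisk of $D$ that misses $\eta$ and is cut off by an arc with both ends in $F$. The arc is not isotopic to a fiber. This follows from (a) if the subdisk lies in $Y$, and in $W$ no fiber is homotopic into $\partial_hW$. So the arc is inessential in $\Fr W$, and surgery reduces the intersection. Hence there are no arcs with both ends in $F$.

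The disk $D$ cannot lie in $W$ or in $Y$, for the same reasons and because $\partial_hW$ and $\partial Y$ are incompressible there. So $\eta=cc$, and the piece of $D$ containing an end of $\eta$ lies in $Y$ and meets $Q$ in a single arc. This arc first crosses a hexagon from $c$ to the opposite side. It never leaves a hexagon or a frontier rectangle through the side by which it entered. It is therefore essential in $Q$, contrary to (a).

Thus $S$ is a $3$-decomposing sphere of the irreducible handlebody-knot $V_1\cup V_2$, and $W$ is a partial window. Lemmas \ref{lm:partial}(i) and \ref{lm:disjoint} give $\cA(X)=\{ab,bc,ca\}$. By (b), rectangles positioned as in Lemma \ref{lm:partial}(ii) have no piece in $Y$. So they lie in $W$ and can be made vertical, and $W$ is a window.

If $\Sigma_1$ is a disk, then $W$ is a ball and $\Fr W$ consists of disks. An incompressible torus can be moved into $Y$, so there is none. By Lemma \ref{lm:partial}(ii) and (b), a good annulus can also be moved into $Y$. There it is parallel to an annulus in $\partial Y$. The latter cannot contain $Q$, so it lies in $F$, a contradiction. Hence the tangle is simple.
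\end{proof}

\begin{corollary}\label{cor:sharp}
The number of crossing annuli takes each of the values $0,1,\dots,6,\infty$. For decompositions into simple tangles, $n(V)$ takes each of the values $0,1,3,4,\infty$.
\end{corollary}
\begin{proof}
The $\tau\tau$-decompositions in the proof of Theorem \ref{teo:values} have simple tangles and give $0,1,3,\infty$. For the rest we apply Theorem \ref{teo:realize}. Two disks glued along three marks with exactly one flip form a once-punctured M\"obius band, which gives $4$ with simple tangles. Along a single seam, two annuli contribute $1$ to $\kappa$, and an annulus and a M\"obius band contribute $2$. Three such components give $5$ and $6$. Finally, two disks glued along two seams, together with two annuli glued along the third, give $2$.
\end{proof}

\end{document}
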